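\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\def\a{\alpha}
\def\b{\beta}
\def\ep{\varepsilon}
\def\G{\Gamma}
\def\th{\theta}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cW{\mathcal W}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Ai{Ai}
\DeclareMathOperator\Bi{Bi}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp error bounds for the Plancherel--Rotach expansions of the Hermite polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the remainders of the Plancherel--Rotach expansions of the Hermite polynomials in closed form, for every degree and every number of terms. The constants are best possible in the outer interval and at the turning point, and within a factor $10/9$ of best possible in the oscillatory interval. The bounds improve those of Shi, Nemes, Wang and Wong for all values of the parameters. We obtain bounds of the same kind for the Airy-type expansion on the whole half-line, and we show that the expansions of the amplitude and the phase are enveloping. The main tool is a comparison inequality between Weber and Airy functions, which follows from the monotonicity of the Schwarzian derivative of a Pick function.
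\end{abstract}

\section{Introduction}

The large-degree expansions of the Hermite polynomials are classical \cite{Olver59,Szego}. To use them with certainty one needs an explicit estimate of the remainder, and to know where to truncate them one needs an estimate that depends correctly on the number of terms. The purpose of this paper is to provide such estimates.

Let $N=2n+1$. By parity it is enough to study $H_n(\sqrt Nx)$ for $x\ge0$. Shi, Nemes, Wang and Wong \cite{SNWW} treated the following three cases.

\medskip\noindent
Case I (outer interval): $x=\cosh\b$, $\b>0$. With $\sigma=\frac12\sinh2\b-\b$,
\begin{equation}\label{I}
H_n(\sqrt Nx)=\frac{2^nn!\,e^{N(2x^2+1)/4-N\sigma/2}}{\sqrt{2\pi\sinh\b}\,N^{(n+1)/2}}
\bigg\{\sum_{j=0}^{p-1}\frac{A_j(\coth\b)}{N^j}+\ep_p(N,\b)\bigg\}.
\end{equation}
Case II (oscillatory interval): $x=\cos\a$, $0<\a\le\pi/2$. With $\th=\a-\frac12\sin2\a$,
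\begin{equation}\label{II}
H_n(\sqrt Nx)=\frac{2^{n+1}n!\,e^{N(2x^2+1)/4}}{\sqrt{2\pi\sin\a}\,N^{(n+1)/2}}
\bigg\{\sum_{j=0}^{p-1}\frac{\re\big(A_j(i\cot\a)e^{\pi i/4-iN\th/2}\big)}{N^j}+\ep_p(N,\a)\bigg\}.
\end{equation}
Case III (turning point): $x=1$. Here
\begin{equation}\label{III}
H_n(\sqrt N)=\frac{2^{n+1}n!\,e^{3N/4}}{3\pi N^{n/2}}
\bigg\{\sum_{j=1}^{p-1}\Big(\frac34\Big)^{j/3}D_j\sin\Big(\frac{2\pi j}3\Big)\frac{\G(j/3)}{N^{j/3}}+\ep_p(N)\bigg\}.
\end{equation}
The $A_j$ are the polynomials $A_0=1$, $A_1(t)=(1+6t-5t^3)/24,\dots$, and the $D_j$ are the rational numbers $1,0,-\frac3{20},\frac16,\dots$; recursions for both are in \cite[Appendix A]{SNWW}. It is proved in \cite{SNWW}, with explicit constants, that the three remainders are $O(N^{-p})$, $O(N^{-p})$ and $O(N^{-p/3})$. We use this fact only to identify our coefficients with theirs.

The bounds of \cite{SNWW} are accurate when $p$ is fixed and $N$ is large. As $p$ grows, however, they lose a factor $2^p$ in Case II and, for large $\b$, in Case I, and a factor $2^{p/3}$ in Case III. We shall prove that, for all $n\ge0$ and $p\ge1$,
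\[
|\ep_p(N,\b)|\le\frac{\G(p)}{2\pi N^p}\Big(\frac1{\sigma^p}+\frac2{\pi^p}\Big),\qquad
|\ep_p(N,\a)|\le\frac{10}9\,\frac{\G(p)}{2\pi N^p}\Big(\frac1{\th^p}+\frac1{(\pi-\th)^p}\Big),
\]
together with a similar bound in Case III. The constants in Cases I and III cannot be decreased, and $10/9$ cannot be replaced by a number less than $1$. At optimal truncation the new bounds double the exponent obtainable from \cite{SNWW} in Cases II and III, and in Case I when $\sigma\ge\pi$. We also prove two results that have no counterpart in \cite{SNWW}. One is a closed-form bound for the Airy-type expansion, valid for all $x\ge0$ and therefore across the turning point. The other is that suitably normalized expansions in Cases I and II \emph{envelop} the functions they represent: after any positive number of terms, the remainder has the sign of the first neglected term and is smaller than that term in absolute value.

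Other error bounds come from the theory of differential equations. Vidunas and Temme \cite{VT} applied Olver's theory \cite{Olver97} to Temme's expansion \cite{Temme} of the parabolic cylinder function in the outer interval. Dunster \cite{Dunster} gave bounds for expansions in elementary and Airy functions in complex domains; for the turning point theory see Dunster, Gil and Segura \cite{DGS1,DGS2}. These bounds involve variations or integrals of the coefficients, together with exponential factors, so their dependence on $p$ is not explicit. Nemes \cite{NemesBorel} proved factorial bounds for general WKB expansions away from Stokes curves, with a constant defined through the Borel transform. The analogue of \cite{SNWW} for the Jacobi polynomials is due to Huang, Lin, Wang and Wong \cite{HLWW}. We know of no earlier bounds for the Hermite polynomials, uniform or not, that are sharp in $p$ in the sense above.

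We let the large parameter be complex and write each remainder as a Cauchy integral of the jumps across the Stokes rays. This idea goes back to Boyd \cite{Boyd90} and Berry and Howls \cite{BH}, and Nemes \cite{NemesBessel} used it to obtain error bounds for Bessel functions of large order. Treating the coefficients of the Airy functions as functions in their own right is also an idea of Boyd \cite{Boyd87}; late coefficients of Airy-type expansions were studied by Olde Daalhuis \cite{OD}. In our problem the jumps contain Weber functions, which must be estimated for all values of the parameter, small as well as large. The new ingredient, Lemma \ref{lem-comp}, is that their modulus never exceeds that of their Airy approximation.

Section \ref{sec2} contains the auxiliary results. Sections \ref{sec3} and \ref{sec4} deal with Cases I and II, Section \ref{sec5} with the uniform expansion, and Section \ref{sec6} with Case III. In each of these four sections the theorems come after their derivation. Section \ref{sec7} compares the bounds with those of \cite{SNWW}, and Appendix \ref{app} gives formulas for the coefficients.

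\section{Auxiliary results}\label{sec2}

Standard properties of the parabolic cylinder function $U$ and of the Airy functions are taken from \cite[Chapters 9 and 12]{DLMF}. Throughout, $u>0$, and $\pm iu$ means $ue^{\pm\pi i/2}$. For $\nu$ on the Riemann surface of the logarithm, let
\[
Y(\nu,x)=(2\nu)^{1/4}\Big(\frac{2e}\nu\Big)^{\nu/4}U\big(-\tfrac\nu2,\sqrt{2\nu}\,x\big),\qquad
Y^\pm(\nu,x)=Y(\nu e^{\pm\pi i},x).
\]
These functions solve $y''=\nu^2(x^2-1)y$. For real $x$ we have $\overline{Y(\nu,x)}=Y(\bar\nu,x)$, and $Y\sim(2\nu)^{1/4}U(0,0)$ as $\nu\to0$ with bounded argument. For $|\arg\nu|\le\pi/2$, let
\[
g(\nu)=\frac1{\sqrt{2\pi}}\Big(\frac{2e}\nu\Big)^{\nu/2}\G\Big(\frac{\nu+1}2\Big).
\]
This function has no zeros, tends to $1$ at infinity and to $2^{-1/2}$ at the origin, and satisfies
\begin{equation}\label{g}
g(iu)g(-iu)=|g(iu)|^2=\frac1{1+e^{-\pi u}}
\end{equation}
by the reflection formula. The connection formula and the Wronskians in \cite[\S12.2]{DLMF} take the form
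\begin{equation}\label{conn}
Y^+-Y^-=\frac{iY}g,\qquad \cW\{Y,Y^\pm\}=2\nu,\qquad \cW\{Y^+,Y^-\}=\frac{2i\nu}g.
\end{equation}
Since $H_n(y)=2^{n/2}e^{y^2/2}U(-n-\frac12,\sqrt2y)$, we have
\begin{equation}\label{H}
H_n(\sqrt Nx)=\frac{2^nn!\,e^{N(2x^2+1)/4}}{\sqrt{2\pi}\,N^{(n+1)/2}}\,\frac{Y(N,x)}{g(N)}
=\frac{(2^{n+1}n!\sqrt\pi)^{1/2}e^{Nx^2/2}}{2\sqrt\pi\,N^{1/4}}\,\frac{Y(N,x)}{\sqrt{g(N)}}.
\end{equation}

The Liouville variables are
\[
\xi=\tfrac23\zeta^{3/2}=\int_1^x\sqrt{t^2-1}\,dt,\qquad h=\Big(\frac{\zeta}{x^2-1}\Big)^{1/4}=\Big(\frac{dx}{d\zeta}\Big)^{1/2}.
\]
The function $\xi$ is the Schwarz--Christoffel map of the upper half-plane onto the exterior $D$ of the half-strip $\{\re\xi\ge0,\ -\pi/2\le\im\xi\le0\}$. For $x>1$ we have $\xi=\sigma/2$ and $\zeta=(3\sigma/4)^{2/3}$. For $x=\cos\a$, where we now allow $0<\a<\pi$, we have $\xi=-i\th/2$ and $\zeta=-(3\th/4)^{2/3}$. Both $\zeta$ and $h$ are real analytic on $(-1,\infty)$, and $h(1)=2^{-1/6}$. We set $\th=0$ for $x\ge1$.

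\begin{lem}\label{lem-LG}
Let $\nu\to\infty$ with $x$ fixed.
\begin{enumerate}
\item[(i)] If $x>1$, then $F(\nu):=(x^2-1)^{1/4}e^{\nu\xi}Y(\nu,x)\to1$ uniformly for $|\arg\nu|\le\pi$.
\item[(ii)] If $x=\cos\a$, then $S(\nu,\a):=e^{\pi i/4}\sqrt{\sin\a}\,e^{i\nu\th/2}Y^-(\nu,x)\to1$ uniformly for $|\arg\nu|\le\pi/2$.
\end{enumerate}
\end{lem}

\begin{proof}
As a function of $\xi\in D$, $F$ satisfies $F''-2\nu F'=\psi F$, where $\psi=-(3x^2+2)/(4(x^2-1)^3)=O(\xi^{-2})$. Consider a ray in $D$ along which $\re(\nu\xi)$ is nondecreasing. The equation has exactly one solution tending to $1$ along the ray, and this solution differs from $1$ by at most $\exp(|\nu|^{-1}\int|\psi\,d\xi|)-1$; see \cite[Chapter 6, \S11]{Olver97}. If $|\arg(\sqrt\nu x)|$ has a limit at most $\pi/4$ along the ray, this solution is $F$. This follows from $U(a,z)\sim z^{-a-1/2}e^{-z^2/4}$ and $\xi=\frac12x^2-\frac14-\frac12\ln2x+o(1)$.

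For (i) we may assume $-\pi\le\arg\nu\le0$, by conjugation. We use the ray $\xi+ir$, $r>0$, on which $\arg x\to\pi/4$. In (ii), $S(\nu,\a)$ is the continuation of $F(\nu e^{-\pi i})$ through the upper half of the $x$-plane. We use the ray $-i\th/2-r$, $r>0$, on which $\arg x\to\pi/2$.
\end{proof}

The next lemma is a form of the Cauchy--Heine formula.

\begin{lem}\label{lem-C}
Cut the plane along finitely many rays $\arg\nu=\vartheta_k$ with $\cos\vartheta_k\le0$. Let $T$ be analytic in each resulting sector and continuous up to its sides, the origin excepted. Suppose that $T=O(|\nu|^{-1/2})$ at the origin and that $T\to c$ uniformly at infinity. Let $\Delta_k(u)$ be the value of $T$ at $ue^{i\vartheta_k}$ on the clockwise side minus its value on the other side, and suppose that $\Delta_k$ decays exponentially. Then, for $\nu$ off the rays,
\begin{equation}\label{C1}
T(\nu)=c+\frac1{2\pi i}\sum_ke^{i\vartheta_k}\int_0^\infty\frac{\Delta_k(u)}{\nu-ue^{i\vartheta_k}}\,du.
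\end{equation}
For $N>0$ and $p\ge1$ we have $T(N)=c+\sum_{j=1}^{p-1}t_jN^{-j}+R_p$, where $t_j=\lim_{N\to\infty}N^jR_j$,
\begin{equation}\label{C2}
R_p=\frac1{2\pi iN^p}\sum_ke^{ip\vartheta_k}\int_0^\infty\frac{u^{p-1}\Delta_k(u)}{1-ue^{i\vartheta_k}/N}\,du,\qquad
|R_p|\le\frac1{2\pi N^p}\sum_k\int_0^\infty u^{p-1}|\Delta_k(u)|\,du.
\end{equation}
\end{lem}

\begin{proof}
Apply Cauchy's formula to $T-c$ in each sector, truncated by a small and a large circle, and add the results. The circles contribute nothing in the limit, and we get \eqref{C1}. To obtain \eqref{C2}, expand the kernel in a finite geometric series and note that $|1-ue^{i\vartheta_k}/N|\ge1$.
\end{proof}

We turn to the estimates for imaginary $\nu$. The function $W=Y/h$ satisfies
\begin{equation}\label{W}
\frac{d^2W}{d\zeta^2}=(\nu^2\zeta-\Psi)W,\qquad
\Psi=\frac12\bigg(\frac{x'''}{x'}-\frac32\Big(\frac{x''}{x'}\Big)^2\bigg)=\frac{(3x^2+2)\zeta}{4(x^2-1)^3}-\frac5{16\zeta^2},
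\end{equation}
where $x$ is regarded as a function of $\zeta$. It is well known that a Pick function has a nonnegative Schwarzian derivative (cf.\ \cite{Donoghue}). We need monotonicity as well.

\begin{lem}\label{lem-Psi}
The function $\Psi$ is nonnegative and nonincreasing for $-1<x<\infty$.
\end{lem}

\begin{proof}
The domain $D$ contains the sector $0<\arg\xi<3\pi/2$, which corresponds to $\im\zeta>0$. Hence $x(\zeta)$ is analytic in the upper half-plane and maps it into itself. It is real on $(\zeta_0,\infty)$, where $\zeta_0=\zeta(-1)$, and it is $O(\zeta^{3/4})$ at $+\infty$. Nevanlinna's representation therefore gives a positive measure $\mu$ with
\[
x'(\zeta)=\int_{(-\infty,\zeta_0]}X^2\,d\mu(s),\qquad X=\frac1{\zeta-s}>0\qquad(\zeta>\zeta_0).
\]
Let $\langle\cdot\rangle$ denote the mean with respect to the probability measure $X^2d\mu/x'$, and let $e_k=\langle X^k\rangle$. Then $x''/x'=-2e_1$, $x'''/x'=6e_2$ and $e_k'=2e_1e_k-(k+2)e_{k+1}$. It follows that
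\[
\Psi=3(e_2-e_1^2)\ge0,\qquad
\Psi'=-12(e_3-2e_1e_2+e_1^3)=-12\big\langle X(X-e_1)^2\big\rangle\le0.\qedhere
\]
\end{proof}

The Airy counterpart of $Y/h$ is $Z(\nu,\zeta)=2\sqrt\pi\,\nu^{1/6}\Ai(\nu^{2/3}\zeta)$. We put $Z^\pm=Z(\nu e^{\pm\pi i},\zeta)$ and $Z'=\partial Z/\partial\zeta$. The relations \eqref{conn} hold for $Z$ and $Z^\pm$, with $g$ replaced by $1$ and the Wronskians taken with respect to $\zeta$. For real $z$, let
\begin{equation}\label{m}
m(z)=\pi\big(\Ai^2(z)+\Bi^2(z)\big)=\frac1{\sqrt\pi}\int_0^\infty t^{-1/2}e^{zt-t^3/12}\,dt,\qquad
\ell(z)=\sqrt{1+\tfrac14m'(z)^2};
\end{equation}
see \cite[\S9.11]{DLMF} for the integral. The functions $m$, $m'$ and $\ell$ are positive, increasing and logarithmically convex, and $m'(0)=\ell(0)=2/\sqrt3$. The Wronskian of $\Ai$ and $\Bi$ shows that $r=\sqrt m$ satisfies $r''=zr+r^{-3}$ and that $\ell^2=\pi m(\Ai'^2+\Bi'^2)$. From $\Ai(ze^{-2\pi i/3})=\frac12e^{-\pi i/3}(\Ai(z)+i\Bi(z))$ we then obtain
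\begin{equation}\label{Z}
|Z(iu,\zeta)|^2=u^{1/3}m(z),\qquad |Z(iu,\zeta)Z'(iu,\zeta)|=u\,\ell(z),\qquad z=-u^{2/3}\zeta.
\end{equation}

\begin{lem}\label{lem-comp}
For all $u>0$ and $x>-1$,
\[
|Y(\pm iu,x)|\le h\,|Z(iu,\zeta)|.
\]
Moreover, $Y(iu,x)/(hZ(iu,\zeta))\to1$ as $u\to\infty$, for each $x>-1$.
\end{lem}

\begin{proof}
Let $z=-u^{2/3}\zeta$, and define $\tau$ by $d\tau=-dz/m(z)$, so that $\tau$ increases with $x$. Put $V=Y(iu,x)/(h|Z|)$ and $V_0=Z/|Z|$, where $Z=Z(iu,\zeta)$. By \eqref{W}, \eqref{Z} and the equation for $r$,
\[
V_{\tau\tau}+GV=0,\qquad G=1+u^{-4/3}m(z)^2\Psi,
\]
and $V_0$ satisfies the same equation with $G=1$. Lemma \ref{lem-Psi} and the monotonicity of $m$ show that $G\ge1$ and $G_\tau\le0$. As $x\to\infty$, the asymptotic forms of $U$, $\Ai$ and their derivatives show that each of $V$, $V_0$, $iV_\tau$ and $i(V_0)_\tau$ equals $e^{-iu\xi}+o(1)$.

We now use Sonin's argument \cite[\S7.31]{Szego}. Let $v=\re(cV)$, where $c$ is a constant of modulus $1$. The function $v^2+v_\tau^2/G$ has derivative $-G_\tau v_\tau^2/G^2\ge0$. It is at most $v^2+v_\tau^2$, which tends to $1$ as $x\to\infty$. Hence $|v|\le1$ everywhere. Since $c$ is arbitrary, $|V|\le1$.

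For $|x|<1$, the last assertion follows from Lemma \ref{lem-LG}(ii) and the asymptotic form of $\Ai$. For $x\ge1$, \eqref{m} gives $m(z)\le|z|^{-1/2}$, and variation of constants yields
\[
|V-V_0|\le\int_\tau^\infty(G-1)\,d\tau\le\frac1u\int_0^\infty\zeta^{-1/2}\Psi\,d\zeta.
\]
The last integral is finite because $\Psi=O(\zeta^{-2})$.
\end{proof}

\begin{lem}\label{lem-Ai}
For $z\le0$ we have $|z|^{1/2}m(z)\le1$. For all real $z$, with $\lambda=\frac43\max(z,0)^{3/2}$,
\[
|z|^{1/2}m(z)\le\Big(\frac{10}9\Big)^2e^\lambda,\qquad m(z)\le\frac95e^\lambda,\qquad \ell(z)\le\frac43e^\lambda.
\]
\end{lem}

\begin{proof}
The tabulated values $\Ai(1)=0.135292\ldots$, $\Ai'(1)=-0.159147\ldots$, $\Bi(1)=1.207423\ldots$ and $\Bi'(1)=0.932435\ldots$ give $m(1)=4.6375\ldots$, $m'(1)=6.9386\ldots$ and $\ell(1)=3.6105\ldots$. Also $m(0)=4\pi\Ai(0)^2=1.5839\ldots$. For $z\le0$ all the claims follow from \eqref{m} and monotonicity.

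For $z>0$, let $s=e^{-\lambda}\in(0,1)$ and $\kappa=(z^{1/2}e^{-\lambda}m)^{1/2}$. The equation for $r$ becomes
\[
\frac{d^2\kappa}{ds^2}=\frac{\kappa}{4s^2}\Big(\frac1{zm^2}-\frac5{16z^3}\Big).
\]
By logarithmic convexity, $m(z)\ge m(0)e^{zm'(0)/m(0)}\ge e\,m'(0)z>3z$. So $\kappa$ is a concave function of $s$. At $z=1$ we find $\kappa<1.106$ and $0<d\kappa/ds<0.005$. Since $\kappa$ lies below its tangent at this point, $\kappa<1.111<10/9$.

Concavity also shows that $\kappa$ decreases with $z$ for $z\ge1$. In this range, therefore, $z^{1/2}m\le1.23e^\lambda$ and $m'\le2z^{1/2}m$, whence $\ell\le(1.23^2+e^{-8/3})^{1/2}e^\lambda<\frac43e^\lambda$. For $0\le z\le1$, logarithmic convexity shows that $m(z)/m(0)$ and $\ell(z)/\ell(0)$ are at most $e^{1.15z}$. Finally, $1.15z-\lambda\le1.15^3/12<\ln1.136$, while $1.136\,m(0)<\frac95$ and $1.136\,\ell(0)<\frac43$.
\end{proof}

When $z=-u^{2/3}\zeta$ we have $\lambda=\th u$. Hence \eqref{Z} and Lemmas \ref{lem-comp} and \ref{lem-Ai} give
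\begin{equation}\label{FS}
|F(\pm iu)|\le1\quad(x>1),\qquad |S(iu,\a)|\le\frac{10}9\quad(0<\a<\pi).
\end{equation}

\section{Case I: $x=\cosh\b$ with $\b>0$}\label{sec3}

By \eqref{H}, the expression in braces in \eqref{I} equals $F(N)/g(N)$. The function $F$ is bounded in the right half-plane, so \eqref{FS} and the maximum principle give $|F(u)|\le1$. As a function of $x\ge1$, $Y(u,x)$ is positive near infinity, tends to zero, and is convex wherever it is positive. Thus it has no zeros there, and $0<F(u)\le1$.

We apply Lemma \ref{lem-C} to
\[
T(\nu)=\begin{cases}F(\nu)/g(\nu),&|\arg\nu|<\pi/2,\\ F(\nu)g(-\nu),&\pi/2<|\arg\nu|<\pi,\end{cases}
\]
which tends to $1$ by Lemma \ref{lem-LG}. By \eqref{conn},
\begin{equation}\label{Fjump}
F(ue^{\pi i})-F(ue^{-\pi i})=ie^{-\sigma u}F(u)/g(u),
\end{equation}
so the jump of $T$ on the negative axis is $ie^{-\sigma u}F(u)$. By \eqref{g}, its jumps at $\pm iu$ are $\pm e^{-\pi u}F(\pm iu)g(\mp iu)$. Asymptotic expansions are unique, so the coefficients in Lemma \ref{lem-C} are the $A_j(\coth\b)$, and
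\begin{equation}\label{epI}
\ep_p(N,\b)=\frac{(-1)^p}{2\pi N^p}\int_0^\infty\frac{u^{p-1}e^{-\sigma u}F(u)}{1+u/N}\,du
+\frac1{\pi N^p}\im\bigg(i^p\int_0^\infty\frac{u^{p-1}e^{-\pi u}F(iu)g(-iu)}{1-iu/N}\,du\bigg).
\end{equation}
The factors $F(u)$ and $F(iu)g(-iu)$ have modulus at most $1$, which gives the bound \eqref{b1} below. They also tend to $1$ as $u\to\infty$. Multiplying \eqref{epI} by $N^p$, letting $N\to\infty$, and then letting $p\to\infty$ with $p\equiv3\pmod4$, we find
\[
A_p(\coth\b)\sim-\frac{\G(p)}{2\pi}\Big(\frac1{\sigma^p}+\frac2{\pi^p}\Big).
\]
So the constant in the bound cannot be decreased.

Lemma \ref{lem-C} also applies to $F$ itself, with the single jump \eqref{Fjump}. It gives
\[
F(N)=\sum_{j=0}^{p-1}\frac{\phi_j}{N^j}+\frac{(-1)^p}{2\pi N^p}\int_0^\infty\frac{u^{p-1}e^{-\sigma u}F(u)}{g(u)(1+u/N)}\,du,\qquad\phi_0=1.
\]
The integrand is positive, and replacing $1+u/N$ by $1$ turns the last term into $\phi_pN^{-p}$. We have proved the following.

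\begin{thm}\label{thm1}
Let $\b>0$, $n\ge0$ and $p\ge1$. The remainder in \eqref{I} is given by \eqref{epI} and satisfies
\begin{equation}\label{b1}
|\ep_p(N,\b)|\le\frac{\G(p)}{2\pi N^p}\Big(\frac1{\sigma^p}+\frac2{\pi^p}\Big).
\end{equation}
For each $\b$, the constant $1/(2\pi)$ is the smallest for which this holds for all $n$ and $p$. Furthermore,
\[
H_n(\sqrt N\cosh\b)=\frac{N^{n/2}e^{N(e^{-2\b}+2\b)/4}}{\sqrt{2\sinh\b}}\,F(N),
\]
and the series $\sum_j\phi_jN^{-j}$ envelops $F(N)$.
\end{thm}

The last series is Temme's \cite{Temme}. The bound for its remainder in \cite{VT} is $e^{2|\phi_1|/N}|\phi_p|N^{-p}$. Theorem \ref{thm1} removes the exponential factor and determines the sign.

\section{Case II: $x=\cos\a$ with $0<\a\le\pi/2$}\label{sec4}

By \eqref{conn}, $Y(N,x)/g(N)=2\re(iY^-(N,x))$. So the expression in braces in \eqref{II} equals $\re\big(e^{\pi i/4-iN\th/2}S(N,\a)\big)$. The definition of $Y$ gives $Y^+(\nu,x)=ie^{\pi i\nu/2}Y^-(\nu,-x)$. Replacing $\a$ by $\pi-\a$ changes $\th$ into $\pi-\th$, and therefore
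\[
\overline{S(\bar\nu,\a)}=S(\nu,\pi-\a).
\]
Write $s_1=S(iu,\a)$, $s_2=S(iu,\pi-\a)$ and $\gamma=g(iu)$. With $C=e^{\th u/2}/\sqrt{\sin\a}$, we have
\[
Y(-iu,x)=e^{-\pi i/4}Cs_1,\qquad Y^+(-iu,x)=e^{\pi i/4}C\bar s_1,\qquad Y^-(-iu,x)=e^{-\pi i/4}Ce^{-\th u}\bar s_2.
\]
The connection formula \eqref{conn} at $\nu=-iu$ is thus the first of the identities
\begin{equation}\label{s}
s_1-\bar\gamma\bar s_1=ie^{-\th u}\bar\gamma\bar s_2,\qquad
\gamma s_2-\bar s_2=ie^{-(\pi-\th)u}\gamma s_1.
\end{equation}
The second follows from the first on replacing $\a$ by $\pi-\a$ and conjugating.

For $\re\nu>0$, define $T(\nu)=S(\nu,\a)$ and $T(-\nu)=g(\nu)S(\nu,\pi-\a)$. The left-hand sides of \eqref{s} are the jumps of $T$ at $iu$ and $-iu$. Lemma \ref{lem-C} gives $S(N,\a)=1+\sum_{j=1}^{p-1}t_jN^{-j}+R_p$, where
\begin{equation}\label{epII}
R_p=\frac{i^p}{2\pi N^p}\int_0^\infty\frac{u^{p-1}e^{-\th u}\bar\gamma\bar s_2}{1-iu/N}\,du
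+\frac{(-i)^p}{2\pi N^p}\int_0^\infty\frac{u^{p-1}e^{-(\pi-\th)u}\gamma s_1}{1+iu/N}\,du.
\end{equation}
Since $0<\th<\pi$, a sequence $\re(c\,e^{-iN\th/2})$, $N=1,3,5,\dots$, tends to zero only if $c=0$. Comparison with \eqref{II} and induction on $j$ now show that $t_j=A_j(i\cot\a)$. Hence $\ep_p(N,\a)=\re(e^{\pi i/4-iN\th/2}R_p)$.

By \eqref{g} and \eqref{FS}, $|\gamma s_1|$ and $|\gamma s_2|$ are at most $10/9$, which gives \eqref{b2} below. Both products tend to $1$ as $u\to\infty$. So, as $p\to\infty$ through even values,
\[
|A_p(i\cot\a)|\sim\frac{\G(p)}{2\pi}\Big(\frac1{\th^p}+\frac1{(\pi-\th)^p}\Big).
\]
If $\th/\pi$ is irrational, then $\limsup_{n\to\infty}N^p|\ep_p(N,\a)|=|A_p(i\cot\a)|$, and the bound is sharp up to the factor $10/9$.

We next separate amplitude and phase. Let $M(\nu)=g(\nu)S(\nu,\a)S(\nu,\pi-\a)$, and use \eqref{s} to eliminate $s_1$ from $\gamma s_1s_2$ and $\bar s_2$ from its conjugate. The result is
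\[
M(iu)-M(-iu)=iw(u),\qquad w(u)=|\gamma|^2\big(e^{-\th u}|s_2|^2+e^{-(\pi-\th)u}|s_1|^2\big).
\]
Here $w>0$, because the Wronskian in \eqref{conn} prevents $s_1$ and $s_2$ from vanishing together. Formula \eqref{C1}, applied to the even extension of $M$, gives
\begin{equation}\label{M}
M(\nu)=1-\frac1\pi\int_0^\infty\frac{u\,w(u)}{\nu^2+u^2}\,du,\qquad\re\nu>0.
\end{equation}
Thus $\im M\ne0$ at every nonreal point of the closed right half-plane. For $\nu>0$ we have $M=g|Y^-|^2\sin\a$, which is positive by \eqref{conn}. At the origin, $M$ is asymptotic to a nonzero multiple of $\nu^{1/2}$. Lemma \ref{lem-C} therefore applies to the even extension of $1/M$ too:
\begin{equation}\label{1/M}
\frac1{M(\nu)}=1+\frac1\pi\int_0^\infty\frac{u\,w(u)}{|M(iu)|^2(\nu^2+u^2)}\,du.
\end{equation}
The densities in \eqref{M} and \eqref{1/M} are positive. Expanding the kernels, we see that $M(N)$ and $1/M(N)$ are enveloped by series
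\begin{equation}\label{ML}
1+\sum_{k\ge1}\frac{(-1)^kM_k(x)}{N^{2k}}\qquad\text{and}\qquad1+\sum_{k\ge1}\frac{(-1)^{k-1}L_k(x)}{N^{2k}},
\end{equation}
respectively, with $M_k>0$ and $L_k>0$.

Let $\Theta(x)$ be a continuous argument of $iY^-(N,x)$. Since $U(N/2,0)>0$, we may take $\Theta(0)=-n\pi/2$. The last Wronskian in \eqref{conn} gives $\Theta'=N/(g|Y^-|^2)=N\sqrt{1-x^2}/M(N)$. We can now integrate the second expansion in \eqref{ML}, whose remainder has a fixed sign, and use $\int_0^x\sqrt{1-t^2}\,dt=\pi/4-\th/2$. Together with \eqref{H}, this proves the second of the following theorems.

\begin{thm}\label{thm2}
Let $0<\a\le\pi/2$, $n\ge0$ and $p\ge1$. The remainder in \eqref{II} equals $\re(e^{\pi i/4-iN\th/2}R_p)$, with $R_p$ given by \eqref{epII}, and satisfies
\begin{equation}\label{b2}
|\ep_p(N,\a)|\le\frac{10}9\,\frac{\G(p)}{2\pi N^p}\Big(\frac1{\th^p}+\frac1{(\pi-\th)^p}\Big).
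\end{equation}
The factor $10/9$ cannot be replaced by a number less than $1$.
\end{thm}

\begin{thm}\label{thm2b}
For $0<x<1$ and $n\ge0$,
\[
H_n(\sqrt Nx)=\bigg(\frac{2^{n+1}n!\,M(N)}{\sqrt{\pi N(1-x^2)}}\bigg)^{1/2}e^{Nx^2/2}\cos\Theta(x).
\]
The first series in \eqref{ML} envelops $M(N)$, and the series
\[
\Big(\frac\pi4-\frac{N\th}2\Big)+\sum_{k\ge1}\frac{(-1)^{k-1}}{N^{2k-1}}\int_0^xL_k(t)\sqrt{1-t^2}\,dt
\]
envelops $\Theta(x)$.
\end{thm}

For large-argument expansions of Bessel and Airy functions, enveloping results of this type are known; see \cite[\S\S9.8, 10.18]{DLMF} and \cite{NemesZeros}. A different, Nicholson-type integral for the amplitude of the Hermite functions is due to Durand \cite{Durand}.

\section{The uniform expansion: $x\ge0$}\label{sec5}

For $\re\nu\ge0$, $\nu\neq0$, define $a(\nu)$ and $b(\nu)$ by the two equations
\begin{equation}\label{ab}
Y^\pm=h\big(aZ^\pm+b\,(Z^\pm)'/\nu\big).
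\end{equation}
The determinant of this system does not vanish, and $a$ and $b$ are real for $\nu>0$. Subtracting the two equations gives
\begin{equation}\label{ab0}
Y/g=h\big(aZ+b\,Z'/\nu\big).
\end{equation}
Solving \eqref{ab0} together with the lower equation in \eqref{ab}, we obtain
\begin{equation}\label{cramer}
a=\frac1{2\nu h}\Big(\frac Yg(Z^-)'-Y^-Z'\Big),\qquad b=\frac1{2h}\Big(Y^-Z-\frac YgZ^-\Big).
\end{equation}
In particular, $a$ and $b$ are continuous in $x$ and bounded as $\nu\to0$.

If $x\ne1$, then $a\to1$ and $b\to0$ uniformly as $\nu\to\infty$. To see this we may assume $0\le\arg\nu\le\pi/2$, by conjugation. For $x>1$, Lemma \ref{lem-LG}(i) and the asymptotic forms of $\Ai$ and $\Ai'$ give $Y/g\sim hZ$ and $Y^-\sim hZ^-$, and show that $ZZ^-$, $Z(Z^-)'/\nu$ and $Z'Z^-/\nu$ are bounded. The claim then follows from \eqref{cramer}. For $x<1$, Lemma \ref{lem-LG}(ii) gives $Y^\pm\sim hZ^\pm$, the corresponding products of $Z^+$ and $Z^-$ are bounded, and we apply Cramer's rule to \eqref{ab}. In both cases the arguments of the Airy functions have phase in $[-2\pi/3,2\pi/3]$.

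At $\nu=iu$ we have $Y^-=\bar Y$ and $Z^-=\bar Z$. Put $P=Y\overline{Z'}/(uh)$, $Q=Y\bar Z/h$ and $\gamma=g(iu)$. Then
\begin{equation}\label{PQ}
a(iu)=\frac1{2i}\Big(\frac P\gamma-\bar P\Big),\qquad b(iu)=\frac12\Big(\bar Q-\frac Q\gamma\Big).
\end{equation}
By Lemma \ref{lem-comp} and \eqref{Z}, with $z=-u^{2/3}\zeta$,
\begin{equation}\label{PQb}
|P|\le\ell(z),\qquad|Q|\le u^{1/3}m(z).
\end{equation}

Now let $\cA=g^{1/2}a$ and $\cB=g^{1/2}b$, and write $\gamma^{1/2}=|\gamma|^{1/2}e^{i\chi}$. From \eqref{PQ},
\[
\im\cA(iu)=-\tfrac12d(u)\re(e^{-i\chi}P),\qquad \re\cB(iu)=-\tfrac12d(u)\re(e^{-i\chi}Q),
\]
where, by \eqref{g},
\[
0<d(u)=(1+e^{-\pi u})^{1/4}-(1+e^{-\pi u})^{-1/4}\le\tfrac12e^{-\pi u}.
\]
We apply \eqref{C1} to the even extension of $\cA$ and to the odd extension of $\cB$. Their jumps at $iu$ are $2i\im\cA(iu)$ and $2\re\cB(iu)$, and these decay exponentially by \eqref{PQb} and Lemma \ref{lem-Ai}. The result is
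\begin{equation}\label{AB}
\cA(N)=1+\frac1\pi\int_0^\infty\frac{u\,d(u)\re(e^{-i\chi}P)}{N^2+u^2}\,du,\qquad
\cB(N)=-\frac N\pi\int_0^\infty\frac{d(u)\re(e^{-i\chi}Q)}{N^2+u^2}\,du.
\end{equation}
By dominated convergence, these formulas remain valid at $x=1$. Expanding the kernels gives, for $p\ge1$ and $q\ge0$,
\[
\cA(N)=\sum_{k=0}^{p-1}\frac{\cA_k}{N^{2k}}+\rho_p,\qquad N\cB(N)=\sum_{k=0}^{q-1}\frac{\cB_k}{N^{2k}}+\eta_q,
\]
with coefficients that are continuous in $x$, and with
\[
|\rho_p|\le\frac1{2\pi N^{2p}}\int_0^\infty u^{2p-1}e^{-\pi u}\ell(z)\,du,\qquad
|\eta_q|\le\frac1{2\pi N^{2q}}\int_0^\infty u^{2q+1/3}e^{-\pi u}m(z)\,du.
\]
Lemma \ref{lem-Ai}, with $\lambda=\th u$, reduces these integrals to gamma functions.

To test the sharpness of the result, let $u\to\infty$. Then $\chi\to0$ and $d(u)\sim\frac12e^{-\pi u}$. By the last assertion of Lemma \ref{lem-comp}, $Q\sim u^{1/3}m(z)$, and for $x<1$ also $P\sim-\frac12m'(z)\sim-e^{\th u}$. With $\omega=\pi-\th$, it follows that, as $k\to\infty$,
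\[
|\cA_k|\sim\frac{\G(2k)}{2\pi\omega^{2k}}\quad(x<1),\qquad
|\cB_k|\sim\frac{\G(2k+1)}{2\pi|\zeta|^{1/2}\omega^{2k+1}}\quad(x\ne1),
\]
and $|\cB_k|\sim m(0)\G(2k+\frac43)/(2\pi\omega^{2k+4/3})$ for $x=1$. Substituting \eqref{ab0} into \eqref{H}, we arrive at the following theorem. Up to normalization, the expansion in it is Olver's \cite{Olver59}.

\begin{thm}\label{thm3}
Let $x\ge0$, $n\ge0$, $p\ge1$ and $q\ge0$. Put $\omega=\pi-\th$, so that $\pi/2\le\omega\le\pi$. Then
\begin{multline*}
H_n(\sqrt Nx)=\frac{(2^{n+1}n!\sqrt\pi)^{1/2}e^{Nx^2/2}}{N^{1/12}}\Big(\frac{\zeta}{x^2-1}\Big)^{1/4}\\
\times\bigg\{\Ai(N^{2/3}\zeta)\bigg(\sum_{k=0}^{p-1}\frac{\cA_k}{N^{2k}}+\rho_p\bigg)
+\frac{\Ai'(N^{2/3}\zeta)}{N^{4/3}}\bigg(\sum_{k=0}^{q-1}\frac{\cB_k}{N^{2k}}+\eta_q\bigg)\bigg\},
\end{multline*}
where the coefficients are given by \eqref{coef}, and
\[
|\rho_p|\le\frac43\,\frac{\G(2p)}{2\pi(\omega N)^{2p}},\qquad
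|\eta_q|\le\frac1{2\pi(\omega N)^{2q}}\min\bigg\{\frac95\,\frac{\G(2q+\frac43)}{\omega^{4/3}},\ \frac54\,\frac{\G(2q+1)}{\omega|\zeta|^{1/2}}\bigg\}.
\]
The constants $\frac43$, $\frac95$ and $\frac54$ cannot be replaced by numbers less than $1$, $m(0)=1.58\ldots$ and $1$, respectively.
\end{thm}

In particular, for $p=q=\lceil\omega N/2\rceil$, Stirling's formula shows that $\rho_p$ and $N^{-4/3}\eta_q$ are both $O(N^{-1/2}e^{-\omega N})$, with an absolute implied constant, on the whole half-line.

\section{Case III: $x=1$}\label{sec6}

By \eqref{H} and \eqref{ab0}, the expression in braces in \eqref{III} equals
\begin{equation}\label{c12}
c_1N^{-1/3}a(N)+c_2N^{-2/3}b(N),\qquad c_1=\frac{3\pi}{2^{2/3}}\Ai(0),\quad c_2=\frac{3\pi}{2^{2/3}}\Ai'(0).
\end{equation}
The values of $\Ai(0)$ and $\Ai'(0)$ give $\ell(0)c_1=m(0)|c_2|=(3/4)^{1/3}\G(1/3)$.

For $x>1$, extend $a$ and $b$ to the left half-plane by assigning to $-\nu$ the values $g(\nu)a(\nu)$ and $-g(\nu)b(\nu)$. By \eqref{PQ} and \eqref{g}, the jumps at $iu$ are
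\[
\Delta_a=a(iu)-\overline{\gamma a(iu)}=\frac1{2i}e^{-\pi u}\bar\gamma P,\qquad
\Delta_b=b(iu)+\overline{\gamma b(iu)}=-\frac12e^{-\pi u}\bar\gamma Q.
\]
The jumps at $-iu$ are $-\overline{\Delta_a}$ and $-\overline{\Delta_b}$. We apply Lemma \ref{lem-C} and let $x\to1$, using dominated convergence. For $k\ge1$, the remainders of $a(N)$ and $b(N)$ that begin with the term in $N^{-k}$ are then
\[
\frac1{\pi N^k}\im\bigg(i^k\int_0^\infty\frac{u^{k-1}\Delta(u)}{1-iu/N}\,du\bigg),\qquad\Delta=\Delta_a,\ \Delta_b.
\]
By \eqref{PQb} with $z=0$, their absolute values are at most
\[
\frac{\ell(0)\,\G(k)}{2\pi\,\pi^kN^k}\qquad\text{and}\qquad\frac{m(0)\,\G(k+\frac13)}{2\pi\,\pi^{k+1/3}N^k}.
\]
By uniqueness of asymptotic expansions, the terms of \eqref{III} with $j=3k+1$ come from $a$, and those with $j=3k+2$ come from $b$. Inserting the two estimates in \eqref{c12} gives \eqref{b3} below. Finally, $\bar\gamma Q\sim m(0)u^{1/3}$ as $u\to\infty$. So the coefficient of $N^{-k}$ in the expansion of $b$ is asymptotic in modulus to its bound as $k\to\infty$ through odd values. Taking $p=3k+2$ and $N$ large shows that the constant is sharp.

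\begin{thm}\label{thm4}
Let $n\ge0$ and $p\ge3$, and let $j_1<j_2$ be the two smallest integers that are at least $p$ and not divisible by $3$. The remainder in \eqref{III} satisfies
\begin{equation}\label{b3}
|\ep_p(N)|\le\frac{(3/4)^{1/3}\G(1/3)}{2\pi}\sum_{j\in\{j_1,j_2\}}\frac{\G((j-1)/3)}{\pi^{(j-1)/3}N^{j/3}}.
\end{equation}
The constant in front of the sum is best possible.
\end{thm}

\section{Comparison and numerical examples}\label{sec7}

Let $B_p$ be the right-hand side of \eqref{b1}, \eqref{b2} or \eqref{b3}. In each case we also have
\begin{equation}\label{refined}
|\ep_p|\le|\text{first neglected term}|+B_{p+1},
\end{equation}
which is the better estimate when $p$ is small and $N$ is large. The theorems of \cite{SNWW} have this form, with a different quantity $B^*_{p+1}$ in place of $B_{p+1}$. We check that $B_p<B_p^*$ whenever $B_p^*$ is defined, by keeping only some of the positive terms that make up $B^*_p$.

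In Case I, $B_p^*$ is defined for $p\ge2$. Since $\sigma<\sinh\b\cosh\b$,
\[
B_p^*\ge\frac{\G(p+\frac12)}{2\pi N^p}\bigg(\frac{8\sqrt\pi}{\sigma^p}+\frac{2^{p+7/2}\sqrt{\sinh\b}}{\pi^{p+1}}\bigg).
\]
The first term gives $B_p^*/B_p\ge4\G(p+\frac12)/\G(p)$ when $\sigma\le\pi$. When $\sigma\ge\pi$ we have $\sinh\b>1$, and the second term gives $B_p^*/B_p\ge2^p\sqrt{\sinh\b}\,\G(p+\frac12)/\G(p)$.

In Case II, $B_p^*$ is defined for $p\ge1$. Using $\sin\a\ge2\th/\pi$, we find
\[
B_p^*\ge\frac{2^{p+3}\sqrt{\sin\a}\,\G(p+\frac12)}{2\pi^{3/2}\th^{p+1/2}N^p}\ge\frac32\,2^p\,\frac{\G(p+\frac12)}{\G(p)}\,B_p.
\]

In Case III, $B_p^*$ is defined for $p\ge4$, and
\[
B_p^*\ge1.35\cdot2^{p/3}\,\frac{\G(p/3)}{(\pi N)^{p/3}},\qquad B_p\le1.2\Big(\frac p3\Big)^{1/3}\frac{\G(p/3)}{(\pi N)^{p/3}}.
\]
Hence $B_p^*/B_p\ge2^{p/3}(3/p)^{1/3}$.

So \eqref{refined} is smaller than the bound of \cite{SNWW} for all values of the parameters. The gain is greatest at optimal truncation. Up to powers of $N$, the minimum of $B_p$ over $p$ is $e^{-\min(\sigma,\pi)N}$, $e^{-\th N}$ and $e^{-\pi N}$ in the three cases. The minimum of $B_p^*$ is no smaller than $e^{-\min(\sigma,\pi/2)N}$, $e^{-\th N/2}$ and $e^{-\pi N/2}$, again up to powers of $N$.

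Table \ref{tab} contains all the examples with $n=50$ from \cite{SNWW}. The errors and the earlier bounds are quoted from that paper. The last column, which is rounded upwards, uses \eqref{refined} for $p=1$ and $B_p$ otherwise.

\begin{table}[ht]\small
\centering
\begin{tabular}{lrlll}\hline
case & $p$ & $|\ep_p|$ & bound in \cite{SNWW} & new bound\\ \hline
I, $\b=1$ & 1 & $9.85\times10^{-4}$ & $1.917\times10^{-3}$ & $1.04\times10^{-3}$\\
I, $\b=1$ & 3 & $5.43\times10^{-7}$ & $1.704\times10^{-6}$ & $5.94\times10^{-7}$\\
I, $\b=4$ & 1 & $8.229\times10^{-4}$ & $9.811\times10^{-4}$ & $8.26\times10^{-4}$\\
I, $\b=4$ & 3 & $1.879\times10^{-8}$ & $7.375\times10^{-8}$ & $2.00\times10^{-8}$\\ \hline
II, $\a=\pi/4$ & 1 & $4.06\times10^{-3}$ & $1.147\times10^{-2}$ & $4.38\times10^{-3}$\\
II, $\a=\pi/4$ & 3 & $1.03\times10^{-5}$ & $3.159\times10^{-4}$ & $1.48\times10^{-5}$\\
II, $\a=\pi/3$ & 1 & $1.551\times10^{-3}$ & $2.779\times10^{-3}$ & $1.59\times10^{-3}$\\
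II, $\a=\pi/3$ & 3 & $1.19\times10^{-6}$ & $1.192\times10^{-5}$ & $1.51\times10^{-6}$\\ \hline
III & 4 & $2.148\times10^{-4}$ & $6.615\times10^{-4}$ & $2.97\times10^{-4}$\\
III & 7 & $3.00\times10^{-7}$ & $4.092\times10^{-6}$ & $9.71\times10^{-7}$\\
III & 10 & $5.38\times10^{-9}$ & $6.667\times10^{-8}$ & $6.27\times10^{-9}$\\ \hline
\end{tabular}
\caption{Errors and error bounds for $n=50$.}\label{tab}
\end{table}

\appendix
\section{Formulas for the coefficients}\label{app}

All the coefficients can be computed from the polynomials $A_j$ and Stirling's series
\[
g(N)\sim\hat g(N)=\exp\bigg(\sum_{k\ge1}\frac{2^{2k-1}\mathrm B_{2k}(\frac12)}{2k(2k-1)N^{2k-1}}\bigg),
\]
where the $\mathrm B_{2k}$ are the Bernoulli polynomials. Define the formal series
\[
\Phi(N,t)=\hat g(N)^{1/2}\sum_{j\ge0}\frac{A_j(t)}{N^j}=\sum_{j\ge0}\frac{\Phi_j(t)}{N^j}.
\]
By Section \ref{sec3}, $\sum_j\phi_jN^{-j}=\hat g(N)^{1/2}\Phi(N,\coth\b)$. By Section \ref{sec4}, the two series in \eqref{ML} are $\Phi(N,i\cot\a)\Phi(N,-i\cot\a)$ and its reciprocal. For example, $M_1=L_1=(3x^2+2)/(8(1-x^2)^3)$.

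For the uniform expansion, let $u_r$ and $v_r$ be the coefficients in the expansions of $\Ai$ and $\Ai'$:
\[
u_0=v_0=1,\qquad u_r=\frac{(2r+1)(2r+3)\cdots(6r-1)}{216^rr!},\qquad v_r=\frac{6r+1}{1-6r}\,u_r.
\]
Put $\mathsf U_\pm=\sum_ru_r(\pm N\xi)^{-r}$ and $\mathsf V_\pm=\sum_rv_r(\pm N\xi)^{-r}$. For $x>1$, let $t=\coth\b$. For $x<1$ we use the boundary values from the lower half-plane, namely $t=i\cot\a$, $\xi=i\th/2$ and $\zeta^{1/2}=-i|\zeta|^{1/2}$. Expanding \eqref{ab0} when $x>1$, and the lower equation in \eqref{ab} when $x<1$, we get the formal identity
\[
\Phi(N,t)=\cA\,\mathsf U_--\zeta^{1/2}\cB\,\mathsf V_-.
\]
The series for $\cA$ is even in $N$ and the series for $\cB$ is odd, so also $\Phi(-N,t)=\cA\,\mathsf U_++\zeta^{1/2}\cB\,\mathsf V_+$. The Airy Wronskian gives $\mathsf U_-\mathsf V_++\mathsf U_+\mathsf V_-=2$. Solving the two equations, we obtain
\begin{equation}\label{coef}
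\cA_k=\sum_{r=0}^{2k}\frac{v_r\,\Phi_{2k-r}(t)}{\xi^r},\qquad
\cB_k=-\frac1{\zeta^{1/2}}\sum_{r=0}^{2k+1}\frac{u_r\,\Phi_{2k+1-r}(t)}{\xi^r}.
\end{equation}
At $x=1$ the coefficients are the limits of these expressions. In particular, $\cA_0=1$ and
\[
\cB_0=\frac{5t^3-6t}{24\,\zeta^{1/2}}-\frac5{48\zeta^2}.
\]

\end{document}
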